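\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}

\title{Lower bounds on unweighted moments of primes in short intervals in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Bret\`eche and Kuperberg obtained Gaussian lower bounds for the even moments of prime ideals in short intervals, counted with a smooth weight whose Fourier transform is nonnegative. We remove this weight and keep the Gaussian constant. For the fourth and sixth moments we do so throughout their range, on average over the length of the interval. For every even order we do so for the moment in the conjecture of Montgomery and Soundararajan itself, along a sequence of longer intervals. An example shows that the first result cannot be extended to higher orders using only the Riemann Hypothesis and the asymptotic density of the zeroes.
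\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Goldston and Montgomery \cite{GM} and of Montgomery and Soundararajan \cite{MS} concern the case $K=\Q$ of the moments
\begin{equation}\label{eq:I}
I_{n,K}(Y,\delta):=\frac1Y\int_Y^{2Y}\frac{(\psi_K(x+\delta Y)-\psi_K(x)-\delta Y)^n}{Y^{n/2}}\dd x.
\end{equation}
Here $K$ is a number field and $\psi_K(x):=\sum_{N\mathfrak p^k\le x}\log N\mathfrak p$. The prediction is that
\begin{equation}\label{eq:MS}
I_{n,\Q}(Y,\delta)=(\mu_n+o(1))\big(\delta\log(\delta^{-1})\big)^{n/2},
\end{equation}
where $\mu_n$ is the $n$th moment of a standard Gaussian. It was stated for $(\log Y)^{1+\varepsilon}/Y\le\delta\le Y^{-\varepsilon}$, and deduced in part of this range from a strong Hardy--Littlewood conjecture. When $\delta$ tends to zero slowly, Leung \cite{Leung} obtains a Gaussian law on the logarithmic scale from the Riemann Hypothesis and linear independence of the ordinates of the zeroes.

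Without linear independence, lower bounds with the constant $\mu_{2m}$ are known for smoothed counts. De la Bret\`eche and Fiorilli \cite{BF} replace the indicator function of the interval by a weight $\eta$ with $\widehat\eta\ge0$, and take a suitable logarithmic average over $x$ up to $X$. Every tuple of zeroes then contributes a nonnegative amount, so that all but the diagonal tuples may be dropped; see \cite{GG} for an earlier use of positivity for the variance. De la Bret\`eche and Kuperberg \cite[Theorem~1.1]{BK}, using also \cite{BFJ}, carried this over to Galois extensions $K/\Q$ with group $G$. Under GRH and Artin's holomorphy conjecture, and for fixed $K$ and $m$, their weighted $2m$th moment is at least
\[
(\mu_{2m}+o(1))\big(\|\eta\|_{L^2(\R)}^2\,\lambda_3(G)\,\delta\log(\delta^{-1})\big)^m,\qquad \lambda_3(G):=\sum_{\chi\in\mathrm{Irr}(G)}\chi(1)^3,
\]
provided that
\begin{equation}\label{eq:range}
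\delta\to0,\qquad \delta^{1-m}(\log(\delta^{-1}))^m=o(\log X).
\end{equation}
Proofs of both hypotheses have very recently been announced; see Liu \cite{Liu}, who also describes the work of OpenAI, Alp\"oge and Chen. We have not verified these proofs and do not use them. They would make the theorem of \cite{BK} unconditional, but would leave the weight in place.

Our aim is to remove the weight $\eta$. This cannot be done by approximation, since the Fourier transform of an interval changes sign. Comparing the sharp count with a smoothed one loses a factor exponential in $m$: the triangular weight, for instance, leads to $(2/3)^m\mu_{2m}$ in place of $\mu_{2m}$. To our knowledge the results below are new even for $K=\Q$ under the Riemann Hypothesis.

Throughout, $K$ is a fixed number field, not necessarily Galois, and $G$ is the Galois group of its normal closure over $\Q$. We fix a factorization
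\begin{equation}\label{eq:factor}
\zeta_K(s)=\prod_iL(s,\chi_i)^{e_i},
\end{equation}
where the $e_i$ are positive integers and the $\chi_i$ are characters of $G$, possibly reducible, whose Artin $L$-functions are holomorphic away from $s=1$. With $\mathfrak f$ the Artin conductor and $\gamma_0$ Euler's constant, put
\[
\lambda:=\sum_ie_i^2\chi_i(1),\qquad q:=\sum_ie_i^2\log\mathfrak f(\chi_i),\qquad
V(\delta):=\delta\Big(\lambda\big(\log(\delta^{-1})+1-\gamma_0-\log2\pi\big)+q\Big).
\]
The factorization with the single factor $\zeta_K$ is always allowed, and gives $\lambda=[K:\Q]$. Whenever Artin's conjecture holds, for example if $G$ is monomial, the $\chi_i$ may be taken distinct and irreducible. For Galois $K$ this gives $\lambda=\lambda_3(G)$, as in \cite{BK}. Apart from the choice of \eqref{eq:factor}, our theorems involve no hypothesis.

We study $I_{2m,K}$ and its logarithmic Ces\`aro mean
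\[
M_{2m,K}(X,\delta):=\frac2{\log X}\int_1^X\Big(1-\frac{\log Y}{\log X}\Big)I_{2m,K}(Y,\delta)\frac{\mathrm dY}Y.
\]
At $x=yY$ the interval in \eqref{eq:I} has relative length $\delta/y$. The corresponding Gaussian moment, with its lower-order terms, is therefore
\[
P_{2m}(\delta):=\mu_{2m}\int_1^2\big(yV(\delta/y)\big)^m\dd y\sim\mu_{2m}V(\delta)^m\sim\mu_{2m}\big(\lambda\delta\log(\delta^{-1})\big)^m.
\]
Finally, let $\varphi(r):=(1-r)^2(1+r/2)$ for $0\le r\le1$, and $\varphi(r):=0$ for $r>1$.

\begin{theorem}\label{thm:low}
Let $m\in\{2,3\}$, let $\Delta>0$ be sufficiently small, and let $3\le A\le\Delta^{-1/5}$ and $X\ge3$. With $\mathrm d\omega(\delta):=\varphi(\delta/\Delta)\delta^{2-2m}\dd\delta$, we have
\[
\int_{\Delta/A}^\Delta M_{2m,K}(X,\delta)\dd\omega(\delta)\ge\big(1+O(\mathcal E)\big)\int_{\Delta/A}^\Delta P_{2m}(\delta)\dd\omega(\delta),
\]
where
\[
\mathcal E:=\frac{(A/\Delta)^{m-1}(\log(\Delta^{-1}))^m}{\log X}+
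\begin{cases}(\log A)/A&\text{if }m=2,\\ 1/\log A&\text{if }m=3.\end{cases}
\]
In particular $\mathcal E=o(1)$ whenever $\Delta$ lies in the range \eqref{eq:range} and $A\to\infty$ sufficiently slowly.
\end{theorem}

If $m=2$, $A=\Delta^{-1/5}$ and $\log X\ge\Delta^{-3/2}$, then $\mathcal E\ll\Delta^{1/5}\log(\Delta^{-1})$, so that the bound includes all the lower-order terms of $P_4$. The next two results apply to every even order, and need no average over $\delta$.

\begin{theorem}\label{thm:high}
Let $m\ge2$ and $\varepsilon>0$. There are $p_0$ and $\delta_0>0$ with the following property. If $\delta\le\delta_0$, if $p$ is an even integer with $p_0\le p\le\delta^{-2/5}$, and if $\log X\ge\delta^{-p}$, then
\[
M_{2m,K}(X,\delta)\ge(\mu_{2m}-\varepsilon)V(\delta)^m\qquad\text{or}\qquad M_{p,K}(X,\delta)\ge\big(p^{4/3-\varepsilon}V(\delta)\big)^{p/2}.
\]
\end{theorem}

Since $\mu_p\le p^{p/2}$, the second alternative is far stronger than the Gaussian bound of order $p$. Consider any sequence with $\delta\to0$ and $\delta=(\log X)^{-o(1)}$ along which each ratio $M_{2m,K}/V^m$ has a limit in $[0,\infty]$. Theorem~\ref{thm:high} shows that this limit is at least $\mu_{2m}$ for all but finitely many $m$. If we may choose the point $Y$, there is no exceptional order.

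\begin{theorem}\label{thm:all}
Let $m\ge2$ and $0<\beta<4m/3$. As $\delta\to0$, there exists $Y=Y(\delta)$ with $\delta\sim(\log\log Y)^{-\beta}$ and
\[
\frac1Y\int_Y^{2Y}\big(\psi_K(x+\delta Y)-\psi_K(x)-\delta Y\big)^{2m}\dd x\ge(\mu_{2m}+o(1))\big(\lambda\,\delta Y\log(\delta^{-1})\big)^m.
\]
\end{theorem}

The interest of Theorem~\ref{thm:all} lies in the range $\beta>m$, for the following heuristic reason. A Gaussian model allows deviations of about $(\log\log Y)^{1/2}$ standard deviations, and one such deviation affects the $2m$th moment only if $\delta(\log\log Y)^m\gg1$. For $\beta>m$ we therefore expect \eqref{eq:MS} to hold with $n=2m$ for all large $Y$, in which case the constant is optimal.

One would most like to have $M_{2m,K}\ge(\mu_{2m}+o(1))V^m$ for every $m$ and every $\delta$ in \eqref{eq:range}. We do not prove this. For $m\ge4$, the corresponding statement fails for some sets of real numbers with the density of the zeroes of $\zeta$, however one averages over $\delta$. Write
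\[
S(\xi):=\frac{\sin(\xi/2)}{\xi/2}=\int_{-1/2}^{1/2}\e^{i\xi z}\dd z.
\]
By the explicit formula, the error in the sharp count is modelled by $\delta\sum_\gamma S(\delta\gamma)\e^{i\gamma t}$ with $t=\log x$.

\begin{proposition}\label{prop:model}
For every $m\ge4$ there is a symmetric set $\Gamma\subset\R$ with $|\Gamma\cap[0,T]|\sim\frac T{2\pi}\log T$ such that
\[
\limsup_{\delta\to0}\Big(\frac{\delta}{\log(\delta^{-1})}\Big)^m\sum_{\substack{\gamma_1,\dots,\gamma_{2m}\in\Gamma\\\gamma_1+\dots+\gamma_{2m}=0}}S(\delta\gamma_1)\cdots S(\delta\gamma_{2m})<\mu_{2m}.
\]
\end{proposition}

Unlike \cite{BK}, we neither track the dependence on $K$ nor treat odd moments. As in that work, the higher moments remain out of reach for $\delta\le Y^{-\varepsilon}$.

We keep the framework of \cite{BF}, together with the treatment of multiple zeroes in \cite{BK}, and add two ideas. For Theorem~\ref{thm:low} we regard $\delta$ as the length of a vector in $\R^3$. There $S$ is the Fourier transform of the measure on a sphere (see \cite{Schoenberg}), so integration against $\delta^2\dd\delta$ restores positivity. As $\delta^{-2m}M_{2m,K}$ has size about $\delta^{-m}$, this measure is usable exactly when $m\le3$.

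Theorems~\ref{thm:high} and~\ref{thm:all} rest on a combinatorial statement, Lemma~\ref{lem:pairing}. Relations that bind three or more zeroes together can be concatenated in so many ways that the $L^p$ norms grow like $p^{2/3}$. If they grow more slowly, the relations split into pairs modulo a progression of small rank. The moment is then essentially that of a Gaussian with a random variance, and Jensen's inequality applies. Such random variances appear in the classical example of Erd\H os and Fortet (see \cite{Kac}), and the construction of the progression is in the spirit of Chang \cite{Chang}.

\section{Background and notation for the zeroes of \texorpdfstring{$\zeta_K$}{the Dedekind zeta function}}

Implied constants may depend on $K$, on \eqref{eq:factor} and on $m$. By GRH we mean the Riemann Hypothesis for $\zeta_K$. When it holds, $\sum_\gamma$ runs over the nontrivial zeroes $\rho=\frac12+i\gamma$ with multiplicity, $\sum_\gamma^*$ runs over the distinct ones, and $n_\gamma$ denotes the multiplicity. By \cite[Theorem~5.8]{IK}, the number of nontrivial zeroes of $L(s,\chi_i)$ with $|\gamma|\le T$ is
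\begin{equation}\label{eq:count}
\frac T\pi\Big(\chi_i(1)\log\frac T{2\pi\e}+\log\mathfrak f(\chi_i)\Big)+O(\log(T+2)).
\end{equation}
In particular $O(\log(|T|+2))$ ordinates lie in $[T,T+1]$.

\begin{lemma}\label{lem:variance}
Assume GRH. For small $u>0$ and $u^2\le v\le u$,
\[
\sideset{}{^*}\sum_\gamma n_\gamma^2S(u\gamma)^2S(v\gamma)^4\ge\frac{V(u)}{u^2}\Big(1+O\Big(\frac vu\Big)\Big).
\]
\end{lemma}

\begin{proof}
The orders of the factors in \eqref{eq:factor} are nonnegative integers, so $n_\gamma^2\ge r_\gamma:=\sum_ie_i^2\,\mathrm{ord}_{s=\rho}L(s,\chi_i)$. Partial summation and \eqref{eq:count} give
\[
\sideset{}{^*}\sum_\gamma r_\gamma S(u\gamma)^2=\frac1\pi\int_0^\infty S(uT)^2\Big(\lambda\log\frac T{2\pi}+q\Big)\dd T+O(\log(u^{-1})).
\]
The main term equals $V(u)/u^2$, because $\int_0^\infty S(\xi)^2\dd\xi=\pi$ and $\int_0^\infty S(\xi)^2\log\xi\dd\xi=\pi(1-\gamma_0)$. Inserting the factor $S(v\gamma)^4$ changes the sum by
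$\ll u^{-2}\sum_\gamma\min(v^2,\gamma^{-2})\ll u^{-2}v\log(u^{-1})$.
\end{proof}

We put
\[
E(x,w):=\frac{\psi_K(x+wx)-\psi_K(x)-wx}{\sqrt x},
\]
so that
\begin{equation}\label{eq:IE}
I_{n,K}(Y,\delta)=\int_1^2y^{n/2}E(yY,\delta/y)^n\dd y.
\end{equation}
Given $U>0$, we write
\begin{equation}\label{eq:mean}
\E f:=\frac1U\int_{-U}^U\Big(1-\frac{|t|}U\Big)f(t)\dd t,\qquad\|f\|_n:=(\E|f|^n)^{1/n},\qquad\text{so that}\quad\E\,\e^{i\xi t}=S(U\xi)^2\ge0.
\end{equation}

\section{The explicit formula and auxiliary estimates}

Under GRH, for $u\ge0$ and $v>0$, define the real even function
\[
g_{u,v}(t):=\sum_\gamma S(u\gamma)S(v\gamma)^2\e^{i\gamma t}.
\]
The series converges absolutely, and
\begin{equation}\label{eq:sup}
|g_{u,v}(t)|\le\sum_\gamma S(v\gamma)^2\ll v^{-1}\log(v^{-1})\qquad(v\le1/10).
\end{equation}
The next lemma expresses $g_{u,v}$ as an average of sharp counts at the larger of the two scales.

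\begin{lemma}\label{lem:transfer}
Assume GRH, and let $w:=\max(u,v)\le1/10$. There is a probability measure $\sigma$ on $[-2w,2w]$ such that
\begin{equation}\label{eq:transfer}
g_{u,v}(t)=-\frac1w\int E(\e^{t+z},w)\dd\sigma(z)+O\Big(\frac wv\log^2(w^{-1})\Big)\qquad(t\ge2).
\end{equation}
If $u=0$, then $\sigma$ is uniform on $[-w,0]$. Moreover
\begin{equation}\label{eq:spike}
\int_{-2}^2g_{u,v}(t)^{2m}\dd t\ll w^{1-2m}\log^{2m}(w^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
With $v':=\min(u,v)$ we have $S(u\gamma)S(v\gamma)^2=S(w\gamma)S(v\gamma)S(v'\gamma)$. Let $\sigma$ be the law of $vz_1+v'z_2-w/2$, where $z_1,z_2$ are independent and uniform on $[-\frac12,\frac12]$.

The classical explicit formula (see \cite[Chapter~5]{IK}) reads $\psi_K(x)=x-\sum_\rho x^\rho/\rho+r(x)$ for non-integral $x\ge2$, with $r'(x)\ll1/x$. Its integrated form converges absolutely, so it may be integrated termwise against the density of $\sigma$, which has bounded variation. Hence
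\[
-\frac1w\int E(\e^{t+z},w)\dd\sigma(z)=\sum_\gamma\frac{(1+w)^\rho-1}{w\rho}\e^{-i\gamma w/2}S(v\gamma)S(v'\gamma)\e^{i\gamma t}+O(1).
\]
Now
\[
\frac{(1+w)^\rho-1}{w\rho}-\e^{i\gamma w/2}S(w\gamma)=\frac1w\Big(\int_0^{\log(1+w)}\e^{\rho z}\dd z-\int_0^w\e^{i\gamma z}\dd z\Big)\ll\min\Big(w,\frac1{w|\gamma|}\Big).
\]
Multiplying by $S(v\gamma)\ll v^{-1}(1+|\gamma|)^{-1}$ and summing over $\gamma$ proves \eqref{eq:transfer}.

For $k\in\Z$ let $c_k:=\sum_{k\le\gamma<k+1}|S(w\gamma)|\ll\log(|k|+2)/(1+w|k|)$. By \eqref{eq:mean} with $U=4$ and Young's convolution inequality, the left side of \eqref{eq:spike} is
\[
\ll\sum_{k_1,\dots,k_{2m}}\frac{c_{k_1}\cdots c_{k_{2m}}}{1+(k_1+\dots+k_{2m})^2}\ll\Big(\sum_kc_k^{2m/(2m-1)}\Big)^{2m-1}\ll w^{1-2m}\log^{2m}(w^{-1}).\qedhere
\]
\end{proof}

A zero off the critical line would make all our moments very large. To see this we isolate the zero with a kernel, in the manner of Pintz \cite{Pintz}.

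\begin{lemma}\label{lem:noGRH}
If GRH fails, there is $c>0$ such that $\int_T^{3T}|E(\e^t,w)|\dd t\ge\e^{cT}$ for all large $T$ and all $w\in[\e^{-cT},c]$.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a zero of multiplicity $k$ and real part $\beta_0>\frac12$. The entire function
\[
H(s):=\e^{s^2}(s-1)^2\zeta_K(s)(s-\rho_0)^{-k}
\]
decays rapidly in vertical strips. Thus $H(s)=\int_\R h(z)\e^{-sz}\dd z$, where $h(z)\ll_B\e^{-B|z|}$ for every $B$. Since $H(1)=0$, Mellin inversion gives
\[
\int_\R h(z)\e^{T-z/2}E(\e^{2T-z},w)\dd z=-\frac1{2\pi i}\int_{(2)}H(s)\frac{\zeta_K'}{\zeta_K}(s)\frac{(1+w)^s-1}s\e^{2Ts}\dd s.
\]
The only pole of the integrand is a simple one at $\rho_0$. Moving the contour to $\Re s=0$, we find that the right side has modulus $\gg w\e^{2\beta_0T}$ for small $w$ and large $T$. On the left, the range $|z|>T$ contributes $O(1)$, since $E(x,w)\ll\sqrt x$. Therefore
$w\e^{2\beta_0T}\ll1+\e^T\int_T^{3T}|E(\e^t,w)|\dd t$,
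and any sufficiently small $c<\beta_0-\frac12$ will do.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}

The positivity we need is the following.

\begin{lemma}\label{lem:sphere}
For all real $\gamma_1,\dots,\gamma_n$ and $\Delta>0$,
\[
\int_0^\Delta S(u\gamma_1)\cdots S(u\gamma_n)\,\varphi(u/\Delta)\,u^2\dd u\ge0.
\]
\end{lemma}

\begin{proof}
For $z\in\R^3$, $S(|z|\gamma)$ is the mean of $\e^{iz\cdot\theta}$ over the sphere $|\theta|=|\gamma|/2$. Also $\varphi(|z|/\Delta)$ is a positive multiple of the convolution with itself of the indicator function of the ball $|z|\le\Delta/2$, so its Fourier transform is nonnegative. In polar coordinates, the integral is $(4\pi)^{-1}$ times the mean of this Fourier transform at $\theta_1+\dots+\theta_n$, where each $\theta_j$ runs over the sphere of radius $|\gamma_j|/2$.
\end{proof}

Let $\LL:=\log(\Delta^{-1})$, $U:=\log X-1$ and
\[
N(w):=\frac2{(\log X)^2}\int_1^{\log X}(\log X-t)E(\e^t,w)^{2m}\dd t.
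\]
Substituting $t=\log(yY)$ in \eqref{eq:IE} shows that $M_{2m,K}(X,\delta)\ge\int_1^2y^mN(\delta/y)\dd y$. It is thus enough to prove
\begin{equation}\label{eq:goal}
\int_{\Delta/A}^\Delta N\dd\omega\ge(1+O(\mathcal E))\,\mu_{2m}\int_{\Delta/A}^\Delta V^m\dd\omega,
\end{equation}
and to apply this with $\Delta/y$ in place of $\Delta$ for each $y\in[1,2]$. We may assume that $\mathcal E\le1$, so that $\log X\ge A/\Delta$. If GRH fails, then Lemma~\ref{lem:noGRH} with $T=\frac14\log X$ and H\"older's inequality give $N\ge1$ on $[\Delta/A,\Delta]$, which is more than enough. From now on we assume GRH.

Define
\[
W(v):=\int_0^v\varphi(u/\Delta)u^2\dd u,\qquad Q(v):=\mu_{2m}\big(V(v)/v^2\big)^m.
\]
Fix $v\in[\Delta/A,\Delta]$, and note that $W(v)\asymp v^3$ and $Q(v)\asymp(\LL/v)^m$. By \eqref{eq:mean},
\[
\int_0^\Delta\E\,g_{u,v}^{2m}\dd W(u)=\sum_{\gamma_1,\dots,\gamma_{2m}}S\big(U(\gamma_1+\dots+\gamma_{2m})\big)^2\prod_jS(v\gamma_j)^2\int_0^\Delta\prod_jS(u\gamma_j)\dd W(u).
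\]
Every term is nonnegative by Lemma~\ref{lem:sphere}. We keep the tuples made up of $m$ pairs $\{\gamma,-\gamma\}$ with distinct nonzero values of $|\gamma|$. For these the last integrand is a square, so we may also restrict to $u\ge v$.

Put $c_\gamma:=n_\gamma S(u\gamma)S(v\gamma)^2\ll\LL$. For each $u\in[v,\Delta]$ the tuples we kept contribute at least
\[
\mu_{2m}\Big(\sideset{}{^*}\sum_\gamma c_\gamma^2-2m\max_\gamma c_\gamma^2\Big)^m.
\]
As $v\ge\Delta^{6/5}\ge u^2\LL$, Lemma~\ref{lem:variance} yields
\begin{equation}\label{eq:lower}
\int_0^\Delta\E\,g_{u,v}^{2m}\dd W(u)\ge\int_v^\Delta Q(u)\Big(1+O\Big(\frac vu\Big)\Big)\dd W(u).
\end{equation}

Next we bound the left side from above. Let $w=\max(u,v)$. We apply \eqref{eq:spike} for $|t|\le2$. For $|t|\ge2$ we use \eqref{eq:transfer}, Jensen's inequality, and
\[
(a+b)^{2m}\le(1+A^{-1})^{2m-1}a^{2m}+(1+A)^{2m-1}b^{2m}.
\]
Since $U-t\le\log X-(t+z)$ on the support of $\sigma$, this gives
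\[
\E\,g_{u,v}^{2m}\le\Big(1+O\Big(\frac1A+\frac1U\Big)\Big)\frac{N(w)}{w^{2m}}+O\Big(A^{4m-1}\LL^{4m}+\frac{w^{1-2m}\LL^{2m}}U\Big).
\]
The last term is $O(\mathcal EQ(w))$, because $A^4\LL^3\ll\Delta^{-1}$. So for a suitable constant $C$,
\[
\E\,g_{u,v}^{2m}\le D(w)+Q(w),\qquad\text{where}\quad D(w):=(1+C\mathcal E)\frac{N(w)}{w^{2m}}-(1-C\mathcal E)Q(w).
\]
Let $J(v):=\int_v^\Delta D\dd W$. Comparing with \eqref{eq:lower}, and noting that $w=v$ when $u\le v$, we obtain
\[
W(v)D(v)+J(v)\ge-W(v)Q(v)-O\Big(v\int_v^\Delta\frac{Q(u)}u\dd W(u)\Big)\ge-O\big(\LL^mR(v)\big),
\]
where $R(v):=v\log(\e\Delta/v)$ if $m=2$ and $R(v):=1$ if $m=3$.

This holds for every $v\in[\Delta/A,\Delta]$. We have $-(J/W)'=(WD+J)W'/W^2$ and $J(\Delta)=0$. Integrating from $v_0:=\Delta/A$ to $\Delta$, we get
\[
J(v_0)\ge-O\Big(\LL^mv_0^3\int_{v_0}^\Delta\frac{R(v)}{v^4}\dd v\Big)\ge-O\big(\LL^mR(v_0)\big).
\]
Finally, $\int_{v_0}^\Delta Q\dd W$ has order $\LL^2\Delta$ if $m=2$ and $\LL^3\log A$ if $m=3$. Hence $J(v_0)\ge-O(\mathcal E)\int_{v_0}^\Delta Q\dd W$. Since $w^{-2m}\dd W(w)=\mathrm d\omega(w)$, this proves \eqref{eq:goal} and the theorem.\qed

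\section{Proof of Theorems \ref{thm:high} and \ref{thm:all}}

The following lemma, proved in Section~\ref{sec:pairing}, holds for arbitrary frequencies and for coefficients of either sign.

\begin{lemma}\label{lem:pairing}
Fix $m\ge1$, $C\ge1$ and $\varepsilon>0$, and let $p$ be an even integer which is sufficiently large in terms of these. Let $U>0$, and let $a\ge0$ and $b$ be real, even, summable functions on a countable symmetric subset of $\R$, with $|b|\le Ca$. Put
\[
F(t):=\sum_\gamma a(\gamma)\e^{i\gamma t},\qquad f(t):=\sum_\gamma b(\gamma)\e^{i\gamma t}.
\]
Suppose that
\[
\|F\|_{2m}\le C,\qquad\|F\|_p\le p^{2/3-\varepsilon},\qquad\sup_{x\in\R}\sum_{|\gamma-x|\le1/U}a(\gamma)\le\frac1p.
\]
Then $\E f^{2m}\ge\mu_{2m}(\E f^2)^m-\varepsilon$.
\end{lemma}

Suppose first that GRH fails. By Lemma~\ref{lem:noGRH}, \eqref{eq:IE} and H\"older's inequality,
\[
\int_{T-1}^{3T}I_{2m,K}(\e^\tau,\delta)\dd\tau\ge\e^{cT}\qquad(2\e^{-cT}\le\delta\le c,\ T\text{ large}).
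\]
The choices $T=\frac14\log X$ and $T=\exp(\delta^{-1/\beta})$ give the two theorems. So we assume GRH.

Write $V=V(\delta)$ and $\LL=\log(\delta^{-1})$. Let $p\ge2m$ be even, and let $U_0$ and $U$ satisfy
\begin{equation}\label{eq:U0}
2\le U_0\le3\delta^pU.
\end{equation}
Fix a small $\theta\in(0,1)$. For $y\in[1,2]$ put $w=\delta/y$ and
\[
Z_y(t):=\sqrt{\frac yV}\,E(\e^t,w),\qquad f_y:=\frac\delta{\sqrt{yV}}\,g_{w,\theta w},\qquad F_y:=\frac\delta{\sqrt{yV}}\,g_{0,w},\qquad F:=\int_1^2F_y\dd y.
\]
Then \eqref{eq:IE} becomes
\begin{equation}\label{eq:IZ}
V^{-n/2}I_{n,K}(\e^\tau,\delta)=\int_1^2Z_y(\tau+\log y)^n\dd y.
\end{equation}
For even $n\le p$ set
\[
\mathcal I_n:=\frac2{U^2}\int_{U_0-1}^{U+1}(U+1-\tau)\,V^{-n/2}I_{n,K}(\e^\tau,\delta)\dd\tau.
\]
By \eqref{eq:sup} and \eqref{eq:U0}, the range $|t|\le U_0$ contributes $O_\theta(\sqrt{\delta\LL})$ to $\|f_y\|_n$ and to $\|F_y\|_n$. For $t\ge U_0$, Lemma~\ref{lem:transfer} shows that $-f_y(t)$ and $-F_y(t)$ are averages of $Z_y$ over $[t-2\delta,t+2\delta]$, up to $o(1)$. The inequalities of Jensen and Minkowski, with \eqref{eq:IZ}, now give
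\begin{equation}\label{eq:compare}
\Big(\int_1^2\|f_y\|_n^n\dd y\Big)^{1/n}\le\mathcal I_n^{1/n}+o(1),\qquad\|F\|_n\le\mathcal I_n^{1/n}+o(1)
\end{equation}
as $\delta\to0$, uniformly in $n$, $p$, $U_0$ and $U$.

\begin{lemma}\label{lem:dichotomy}
Assume GRH and \eqref{eq:U0}, and fix $\varepsilon>0$. Let $\delta$ be sufficiently small and $p$ sufficiently large, with $p\le\delta^{-2/5}$. If $\mathcal I_{2m}\le\mu_{2m}-\varepsilon$, then $\|F\|_p>p^{2/3-\varepsilon}$.
\end{lemma}

\begin{proof}
Let $a(\gamma)$ and $b_y(\gamma)$ be the coefficients of $F$ and $f_y$ attached to a single zero. We first show that
\begin{equation}\label{eq:second}
\E f_y^2=\sum_{\gamma,\gamma'}b_y(\gamma)b_y(\gamma')S(U(\gamma-\gamma'))^2\ge1-O(\theta)-o(1).
\end{equation}
The terms with $\gamma=\gamma'$ contribute at least this much, by Lemma~\ref{lem:variance}. Those with $|\gamma-\gamma'|>1$ contribute $O_\theta(\LL/(\delta U^2))$, by \eqref{eq:sup}. If $|\gamma-\gamma'|\le1$ and $b_y(\gamma)b_y(\gamma')<0$, then
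\[
|b_y(\gamma')|\le|b_y(\gamma)-b_y(\gamma')|\ll\delta\sqrt{\delta/\LL},
\]
so these terms contribute $O_\theta(\delta\LL)$. All other terms are nonnegative, and \eqref{eq:second} follows.

We have $\int_1^2y^{-1/2}S(\xi/y)^2\dd y\asymp(1+\xi^2)^{-1}$ for all real $\xi$, so $a(\gamma)\asymp\sqrt{\delta/\LL}\,(1+\delta^2\gamma^2)^{-1}$. It follows that $|b_y|\ll_\theta a$. It also follows that the sum of $a(\gamma)$ over any interval of length $2$ is $O(\sqrt{\delta\LL})$, and so is at most $1/p$. Moreover $\|F\|_{2m}\ll1$ by \eqref{eq:compare}.

If $\|F\|_p\le p^{2/3-\varepsilon}$, then Lemma~\ref{lem:pairing}, with $\varepsilon/2$ in place of $\varepsilon$, applies to each $f_y$ after equal ordinates are grouped together. With \eqref{eq:compare} and \eqref{eq:second} it gives $\mathcal I_{2m}\ge\mu_{2m}-\varepsilon/2-O(\theta)-o(1)$. This is a contradiction if $\theta$ was chosen small enough in terms of $\varepsilon$.
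\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We may assume that $\varepsilon<1$. Take $U_0=2$ and $U=\log X-1$, so that \eqref{eq:U0} holds and
\[
\mathcal I_n\le(1+U^{-1})^2V^{-n/2}M_{n,K}(X,\delta).
\]
If the first alternative fails, then $\mathcal I_{2m}\le\mu_{2m}-\varepsilon/4$, and Lemma~\ref{lem:dichotomy} gives $\|F\|_p>p^{2/3-\varepsilon/4}$. The second alternative now follows from \eqref{eq:compare} with $n=p$, once $p_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose $\alpha$ with $\frac3{4m}<\alpha<\min(\frac1\beta,\frac25)$, and let $\varepsilon>0$ be any number with $\alpha(\frac23-\varepsilon)>\frac1{2m}$. Take an even $p\sim\delta^{-\alpha}$, and put $U=\exp(\delta^{-1/\beta})$ and $U_0=\delta^pU$. Then $\log\tau\sim\delta^{-1/\beta}$ for all $\tau\in[U_0-1,U+1]$.

Suppose that $I_{2m,K}(\e^\tau,\delta)\le(\mu_{2m}-2\varepsilon)V^m$ for all these $\tau$. Then $\mathcal I_{2m}\le\mu_{2m}-\varepsilon$. For $t\in[U_0,U]$, the case $u=0$ of Lemma~\ref{lem:transfer}, Jensen's inequality and \eqref{eq:IZ} give
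\[
F(t)^{2m}\ll1+\frac1\delta\int_1^2\int_{t-\delta}^tZ_y(z)^{2m}\dd z\dd y\le1+\frac1\delta\int_{t-1}^t\frac{I_{2m,K}(\e^\tau,\delta)}{V^m}\dd\tau\ll\frac1\delta.
\]
The range $|t|\le U_0$ is negligible as before, so $\|F\|_p\ll\delta^{-1/(2m)}=o(p^{2/3-\varepsilon})$. For small $\delta$ this contradicts Lemma~\ref{lem:dichotomy}. As $\varepsilon$ may be taken arbitrarily small, the theorem follows with $Y=\e^\tau$ for a suitable $\tau$.
\end{proof}

\section{Proof of Lemma \ref{lem:pairing}}\label{sec:pairing}

After rescaling the frequencies we may take $U=1$. We fix a small $\kappa\in(0,\varepsilon/2)$ and let $p\to\infty$. In this section implied constants depend only on $m$ and $C$ unless otherwise indicated. Put
\[
\Theta:=p^{2/3-\varepsilon},\qquad k_0:=\lfloor p/(\log p)^2\rfloor.
\]
The \emph{mass} of a set of $n$-tuples is the sum of $a(\gamma_1)\cdots a(\gamma_n)$ over it. A \emph{subsum} of a tuple is a number $\gamma_J:=\sum_{j\in J}\gamma_j$ with $J\neq\emptyset$. For all real $x$,
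\begin{equation}\label{eq:local}
\sum_{\gamma_1,\dots,\gamma_n}a(\gamma_1)\cdots a(\gamma_n)S(\gamma_1+\dots+\gamma_n-x)^2=\E\big(F(t)^n\e^{-ixt}\big)\le\|F\|_n^n.
\end{equation}
As $S^2\ge\frac12$ on $[-1,1]$, the $n$-tuples with sum in a given interval of length $2$ have mass at most $2\|F\|_n^n$.

Let $\nu$ be the measure on $2m$-tuples with weights $a(\gamma_1)\cdots a(\gamma_{2m})S(\gamma_1+\dots+\gamma_{2m})^2$. By \eqref{eq:local}, its total measure is at most $C^{2m}$, and its marginal on any set of coordinates is at most $C^{2m}$ times the mass. Since $S(x)^2\le4/x^2$, the tuples whose sum lies outside $[-p,p]$ have $\nu$-measure $O(1/p)$.

\subsection*{Step 1: an almost closed progression}
For a finite set $H\subset\R$ and an integer $R\ge1$, let
\[
\PP(H,R):=\Big\{z+\sum_{x\in H}n_xx:\ z\in[-R,R],\ n_x\in\Z\cap[-R,R]\Big\}.
\]
We claim that there are $H$ and $R\ge p$, with $|H|\ll_\kappa k_0$ and $\log R\ll_\kappa\log p$, such that
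\begin{equation}\label{eq:closed}
\nu\big\{\text{some subsum lies in }\PP(H\cup H',pR)\setminus\PP(H,R)\big\}\le\kappa^2\qquad\text{whenever }|H'|\le k_0.
\end{equation}
Start from $(\emptyset,p)$, and replace $(H,R)$ by $(H\cup H',pR)$ whenever \eqref{eq:closed} fails for some $H'$. Each replacement increases $\sum_J\nu\{\gamma_J\in\PP(H,R)\}$ by more than $\kappa^2$. This sum never exceeds $(2C)^{2m}$, so the process stops after $O(\kappa^{-2})$ steps, which proves the claim.

Write $\PP:=\PP(H,R)$ and $\PP^+:=\PP(H,pR)$. For $1\le k\le p$, let $\mathfrak m_k$ be the mass of the $k$-tuples with sum in $\PP^+$. Concatenating $l=\lfloor p/k\rfloor$ of them gives a tuple with sum in $\PP(H,p^2R)$. That set is covered by $(2p^2R+1)^{|H|+1}\le\e^p$ intervals of length $2$, so $\mathfrak m_k^l\le2\e^p\Theta^{kl}$. As $kl\ge p/2$, we obtain
\begin{equation}\label{eq:upper}
\mathfrak m_k\le(15\Theta)^k\qquad(1\le k\le p).
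\end{equation}

\subsection*{Step 2: components}
A \emph{circuit} of a tuple is a minimal nonempty set $J$ of indices with $\gamma_J\in\PP$. Join two indices if they lie in a common circuit, and call the connected components of the resulting graph the \emph{components} of the tuple. A \emph{block} is a tuple which has only one component and whose sum lies in $\PP$. Note that whether $J$ is a circuit depends only on the entries indexed by $J$.

Call a $2m$-tuple \emph{regular} if its sum lies in $\PP$ and none of its subsums lies in $\PP^+\setminus\PP$. By \eqref{eq:closed}, the other tuples have $\nu$-measure at most $\kappa^2+o(1)$. If a circuit is removed from a regular tuple, the remaining sum lies in $\PP-\PP\subset\PP^+$, and hence in $\PP$. Repeating this, we partition the indices into circuits. Each component is a union of at most $2m$ of these, so its sum lies in $\PP^+$, and hence in $\PP$. Thus the restriction of a regular tuple to any of its components is a block.

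\subsection*{Step 3: long blocks are rare}
Let $J\subset\{1,\dots,2m\}$ have $n\ge3$ elements. We show that
\begin{equation}\label{eq:rare}
\nu\{\text{the restriction to $J$ is a block}\}\le\kappa.
\end{equation}
Suppose not, and let $\nu_J$ be the law of this restriction, conditioned on its being a block. Then $\nu_J$ is at most $C^{2m}/\kappa$ times the mass. Put $j=\lfloor k_0/n\rfloor$ and $k=jn$, and form a $k$-tuple by concatenating $j$ independent samples of $\nu_J$. Its sum lies in $\PP^+$.

Call one of these $j$ blocks \emph{fresh} if none of its subsums lies in $\PP(H\cup H',pR)\setminus\PP$, where $H'$ is the set of entries of the other blocks. Conditioning on the other blocks and using \eqref{eq:closed}, we see that each block fails to be fresh with probability at most $\kappa^2/\kappa$. By Markov's inequality, the set $\mathcal T$ of outcomes in which at most $2\kappa j$ blocks are not fresh has probability at least $\frac12$. So $\mathcal T$ has mass at least $\frac12(\kappa/C^{2m})^j$.

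Consider a tuple in $\mathcal T$, and let $B$ be the index set of a fresh block. If a circuit $J'$ meets $B$, then
\[
\gamma_{J'\cap B}=\gamma_{J'}-\sum_{i\in J'\setminus B}\gamma_i\in\PP(H\cup H',R+k)\subset\PP(H\cup H',pR).
\]
Freshness gives $\gamma_{J'\cap B}\in\PP$, and the minimality of $J'$ gives $J'\subset B$. Thus $B$ is a component of the whole $k$-tuple. Consequently $B$ is a part of every partition of $\{1,\dots,k\}$ into $n$-element sets which all carry blocks. At most $2\kappa k$ indices lie outside the fresh blocks, so there are at most $k^{2\kappa k}$ such partitions.

There are $k!/(j!\,n!^j)$ partitions of $\{1,\dots,k\}$ into $n$-element sets. For each of them, take a copy of $\mathcal T$ with the coordinates permuted so that the $j$ blocks occupy its parts. By the previous paragraph, no tuple lies in more than $k^{2\kappa k}$ of the copies. Hence \eqref{eq:upper} gives
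\[
(15\Theta)^k\ge\frac{k!}{j!\,n!^j}\,k^{-2\kappa k}\,\frac12\Big(\frac\kappa{C^{2m}}\Big)^j.
\]
Taking $k$th roots, we find that $p^{2/3-\varepsilon}\gg_\kappa k^{1-1/n-2\kappa}\ge k^{2/3-2\kappa}$. This is false for large $p$, since $k=p^{1-o(1)}$ and $2\kappa<\varepsilon$. We have proved \eqref{eq:rare}.

\subsection*{Step 4: conclusion}
Call a $2m$-tuple \emph{typical} if it is regular and each of its components has one or two elements. By Steps 2 and 3, the other tuples have $\nu$-measure $O(\kappa)$. In a typical tuple, the one-element components are exactly the indices with $\gamma_i\in\PP$, and the remaining indices are paired into circuits.

Write $f=f_0+f_1$, where $f_0$ contains the frequencies in $\PP$. Both functions are real. By \eqref{eq:upper} with $k=1$ and the last hypothesis of the lemma,
\begin{equation}\label{eq:f0}
\E f_0^2\ll\sum_{\gamma\in\PP}a(\gamma)\sum_{\gamma'}a(\gamma')S(\gamma+\gamma')^2\ll\Theta/p=o(1).
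\end{equation}
A typical tuple has an even number of entries outside $\PP$, so $\E(f_0f_1^{2m-1})=O(\kappa)$. By convexity,
\begin{equation}\label{eq:convex}
\E f^{2m}\ge\E f_1^{2m}+2m\,\E(f_0f_1^{2m-1})=\E f_1^{2m}+O(\kappa).
\end{equation}

Let $\varrho$ be the density of $z+\sum_{x\in H}n_xx$, where $z$ and the $n_x$ are independent and uniform on $[0,pR]$ and $\{1,\dots,pR\}$ respectively. Put
\[
\phi(\xi):=\int_\R\sqrt{\varrho(z)\varrho(z+\xi)}\dd z.
\]
This function is continuous, even and positive definite. It vanishes outside $\PP^+$ and satisfies $0\le\phi\le\phi(0)=1$. Translation by $\xi\in\PP$ moves the law by at most $(|H|+1)/p$ in total variation, so $\phi\ge1-(|H|+1)/p=1-o(1)$ on $\PP$. By Bochner's theorem,
\[
h(t):=\sum_{\gamma,\gamma'\notin\PP}b(\gamma)b(\gamma')\phi(\gamma+\gamma')\e^{i(\gamma+\gamma')t}
\]
is an average of translates of $f_1^2$, and so $h\ge0$. Since $[-p,p]\subset\PP$, the case $n=2$ of \eqref{eq:local} gives $\E h=\E f_1^2+o(1)$.

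The set $\{1,\dots,2m\}$ has $\mu_{2m}$ pairings $\Pi$, so by symmetry
\[
\mu_{2m}\E h^m=\sum_{\gamma_1,\dots,\gamma_{2m}\notin\PP}b(\gamma_1)\cdots b(\gamma_{2m})S(\gamma_1+\dots+\gamma_{2m})^2\sum_\Pi\prod_{\{i,i'\}\in\Pi}\phi(\gamma_i+\gamma_{i'}).
\]
The inner sum always lies in $[0,\mu_{2m}]$. For a typical tuple in this sum, $\phi(\gamma_i+\gamma_{i'})\ne0$ forces $\gamma_i+\gamma_{i'}\in\PP$, so that $\{i,i'\}$ is a component. Exactly one pairing then contributes, and the inner sum is $1+o(1)$. Hence $\E f_1^{2m}=\mu_{2m}\E h^m+O(\kappa)$.

Jensen's inequality gives $\E h^m\ge(\E h)^m$. With \eqref{eq:f0} and \eqref{eq:convex} we conclude that $\E f^{2m}\ge\mu_{2m}(\E f^2)^m-O(\kappa)$ for large $p$. The lemma follows on taking $\kappa$ small.\qed

\section{Proof of Proposition \ref{prop:model}}

For $\xi\in(\R\setminus\{0\})^{2m}$ put $\Psi_\xi(u):=u^m\prod_jS(u\xi_j)$. Take $\xi=(2,2,2,-6,\tau,-\tau,\dots,\tau,-\tau)$, whose coordinates add up to zero. Then
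\[
\mathcal J:=\int_0^\infty\Psi_\xi(u)\frac{\mathrm du}u=\frac1{24}\int_0^\infty(-1+3\cos2u-3\cos4u+\cos6u)\,S(\tau u)^{2m-4}u^{m-5}\dd u.
\]
Let $\tau\to0^+$. The range $u\le1$ contributes $O(1)$. On $u\ge1$, integration by parts shows that the cosines contribute $O(1+\tau^{5-m})$. The constant term contributes a negative quantity, of order $\log(\tau^{-1})$ if $m=4$ and $\tau^{4-m}$ if $m\ge5$. We may therefore fix $\tau$ so that $\mathcal J<0$.

We now build a set whose nontrivial relations of length $2m$ all point roughly in the direction of $\pm\xi$, up to order. We use the classical construction of Sidon-type sets from power sums (see \cite{ET} for two summands). Fix a small $\kappa>0$. For each large $i$, let $T_i=\e^{\kappa i}$ and choose a prime $\ell\sim\kappa^2T_i\log T_i$. For integers $0\le x<\ell$, let $\mathbf v(x)\in\Z^m$ be the vector of least nonnegative residues of $x,x^2,\dots,x^m$ modulo $\ell$. By Newton's identities, for each $k\le m$ the sum $\mathbf v(x_1)+\dots+\mathbf v(x_k)$ determines the multiset $\{x_1,\dots,x_k\}$.

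Split $\{0,\dots,\ell-1\}$ into sets $B_1,\dots,B_{2m}$ of nearly equal size. By the pigeonhole principle there is $\mathbf r\in\Z^m$ for which
\begin{equation}\label{eq:solutions}
\mathbf v(x_1)+\dots+\mathbf v(x_{2m})=\mathbf r,\qquad x_j\in B_j,
\end{equation}
has at least $(2c+o(1))\ell^m$ solutions, where $c=\frac12(2m)^{-3m}$. Each $x$ occurs in $O(\ell^{m-1})$ solutions. Deleting elements of the $B_j$ one at a time, we can thus arrange that there are $(c+o(1))\ell^m$ solutions.

Choose $z_j=T_i\xi_j+O(1)$ for $j<2m$. Choose also $\boldsymbol\alpha\in\R^m$ with $\alpha_1\sim(\kappa\log T_i)^{-1}$ and $|\alpha_k|\le\ell^{-2}$ for $k\ge2$. We do this in such a way that all these numbers, for all $i$, are linearly independent over $\Q$. Define $z_{2m}$ by $z_1+\dots+z_{2m}+\boldsymbol\alpha\cdot\mathbf r=0$, and let
\[
\Gamma_{i,j}:=\{z_j+\boldsymbol\alpha\cdot\mathbf v(x):x\in B_j\}.
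\]
The elements of $\Gamma_{i,j}$ are $T_i(\xi_j+O(\kappa))$, and are spaced $\gg(\kappa\log T_i)^{-1}$ apart. An interval $[n,n+1)$ therefore meets $O(1)$ of the sets $\pm\Gamma_{i,j}$, in $O(\kappa\log n)$ points. If $\kappa$ is small, we can add further pairs $\pm\gamma$, linearly independent of each other and of all earlier choices, so that $[n,n+1)$ contains $\lfloor\frac1{2\pi}\log n\rfloor$ points for all large $n$. Let $\Gamma$ consist of these pairs and the sets $\pm\Gamma_{i,j}$.

Consider a $2m$-tuple from $\Gamma$ with sum zero. For a given $i$, let $d_j$ be the number of its entries in $\Gamma_{i,j}$ minus the number in $-\Gamma_{i,j}$. Linear independence forces all the $d_j$ to have a common value $d$, and the signed sum of the corresponding vectors $\mathbf v(x)$ to equal $d\mathbf r$. If $d\ne0$ for some $i$, then $d=\pm1$, and up to sign and order the tuple comes from a solution of \eqref{eq:solutions}. If $d=0$ for all $i$, then Newton's identities show that the entries cancel in pairs.

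Write $\LL=\log(\delta^{-1})$. The tuples which cancel in pairs contribute at most
\[
\mu_{2m}\Big(\sum_{\gamma\in\Gamma}S(\delta\gamma)^2\Big)^m\sim\mu_{2m}(\LL/\delta)^m.
\]
The contribution of the others, multiplied by $(\delta/\LL)^m$, is
\[
2\,(2m)!\,\kappa^{2m}\sum_i\big(c+o_{i\to\infty}(1)\big)\Big(\frac{\log T_i}\LL\Big)^m\overline\Psi_i(\delta T_i),
\]
where $\overline\Psi_i$ is an average of functions $\Psi_{\xi'}$ with $\xi'=\xi+O(\kappa)$. These functions are $O(\min(u^m,u^{-m}))$, and tend to $\Psi_\xi$ locally uniformly as $\kappa\to0$. The points $\log(\delta T_i)$ are spaced $\kappa$ apart, so we have a Riemann sum for $\mathcal J$. As $\delta\to0$, the upper limit of the last display is thus
$2\,(2m)!\,c\,\kappa^{2m-1}(\mathcal J+o_{\kappa\to0}(1))$,
which is negative for small $\kappa$.\qed

\end{document}
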